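\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\vol}{vol}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AK}{\mathbf{A}_K}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\of}{\mathfrak{o}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\dfr}{\mathfrak{d}}
\newcommand{\ef}{\mathfrak{e}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pf}{\mathfrak{p}}
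\newcommand{\qf}{\mathfrak{q}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title{Sharp criteria for the equidistribution of rational points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{tocdepth}{1}

\begin{abstract}
Bernert, Derenthal, and Wilsch deduce equidistribution of rational points from counting results for heights obtained by adjoining arbitrarily many binomials to a fixed system of sections. We show that it suffices to adjoin one linear combination at a time, and that the leading constants need not be known. We then extend their equidistribution theorem for smooth split quintic del Pezzo surfaces over number fields to shrinking adelic balls. We find necessary and sufficient conditions on the radius, both for all centers and for almost all centers.
\end{abstract}

\maketitle
\tableofcontents

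\section{Introduction}

How much must one count to know where the rational points of a variety lie, and down to which scale is the answer valid?

\smallskip

Manin's conjecture~\cite{FMT89} predicts the number of rational points of bounded height on a Fano variety. Peyre~\cite{Pey95} refined it to the prediction that these points equidistribute in the adelic space according to a Tamagawa measure. Bernert, Derenthal, and Wilsch~\cite{BDW26} recently gave a criterion for equidistribution that fits the torsor method, and they applied it to split quintic del Pezzo surfaces. In this article, we bring both of their theorems into a sharp form.

\subsection{From counting to equidistribution}

Let $X$ be a projective variety over a number field $K$ with a line bundle $L$, and let $V\subset X(K)$. Let $\Pc=\{s_0,\dots,s_n\}$, with $n\ge1$, be a set of sections of a multiple $eL$ that have no common zero. It defines a morphism $f\colon X\to\PP^n$, and we put
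\[
H_\Pc(x)=\prod_v\max_{s\in\Pc}|s(x)|_v^{1/e},\qquad N(\Pc,B)=|\{x\in V:H_\Pc(x)\le B\}|.
\]
Fix a finite set $S$ of places that includes the archimedean ones. A \emph{binomial} is a section $us_i+u's_j$ with $u,u'\in\of_S$.

Let $\tau$ be a nonzero finite measure on $X(\AK)$. The hypothesis of \cite[Thm.~1.1]{BDW26} is that
\begin{equation}\label{eq:manin}
N(\Pc',B)\sim cB^a(\log B)^{b-1}\int (H_\Pc/H_{\Pc'})^a\dd\tau
\end{equation}
whenever $\Pc'$ arises from $\Pc$ by adjoining any finite number of binomials. The conclusion is that $f(V)$ is equidistributed at the places in $S$, with limit measure proportional to $f_*\tau$. The earlier criteria \cite[Prop.~3.3]{Pey95} and \cite[Prop.~2.10]{CLT10} require a dense set of metrics.

\subsection{An abstract equidistribution theorem with one section}

Our only standing assumption is that $N(\Pc,B)$ is finite and that, for some $a>0$,
\begin{equation}\label{eq:regular}
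N(\Pc,\lambda B)/N(\Pc,B)\to\lambda^a\qquad\text{for every }\lambda>0,
\end{equation}
as $B\to\infty$. Points of $f(V)$ are counted with multiplicity.

\begin{theorem}\label{thm:abstract}
Under \eqref{eq:regular}, the following are equivalent.
\begin{enumerate}
\item When ordered by $H_\Pc$, the points of $f(V)$ are equidistributed in $\prod_{v\in S}\PP^n(K_v)$ with respect to some probability measure $\mu$.
\item The ratio $N(\Pc',B)/N(\Pc,B)$ converges for every $\Pc'=\Pc\cup\{s\}$ with $s\in\of_Ss_0+\dots+\of_Ss_n$.
\item This ratio converges whenever $\Pc'$ arises from $\Pc$ by adjoining at most $\binom{n+2}{2}$ binomials.
\end{enumerate}
If they hold, the limits are $\int(H_\Pc/H_{\Pc'})^a\dd\mu$, and each of the two families of integrals determines $\mu$ among finite measures. In particular, if \eqref{eq:manin} holds for one of the two families, then $\mu$ is proportional to $f_*\tau$.
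\end{theorem}

\begin{cor}\label{cor:adelic}
If the ratio in \textup{(2)} converges for all $s\in Ks_0+\dots+Ks_n$, then $f(V)$ is equidistributed in $\PP^n(\AK)$ with respect to some measure $\mu$. If moreover $f$ is an embedding, then every Arakelov height $H$ for $L$ satisfies
\[
|\{x\in V:H(x)\le B\}|\sim N(\Pc,B)\int(H_\Pc/H)^a\dd\mu.
\]
\end{cor}

\begin{remark}\label{rem:optimal}
One adjoined section is the minimum: in general, no finite collection of heights detects equidistribution. It also matters that $s$ may have more than two terms. If $S$ contains a place that is not real, then \eqref{eq:manin} for all sets of $n-1$ binomials does not imply equidistribution with respect to $f_*\tau$. Sets of $n+1$ binomials do suffice if $\{s_0(x_v)=0\}$ is a $\tau$-null set for each $v\in S$. We do not decide the case of $n$ binomials.
\end{remark}

\subsection{Quintic del Pezzo surfaces at small scales}

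Now let $X$ be the smooth split quintic del Pezzo surface over $K$, with the smooth model obtained by blowing up $\PP^2_{\of_K}$ in the three coordinate points and $(1:1:1)$. Let $U$ be the complement of the ten lines, $H$ any anticanonical Arakelov height, and $\tau_H$ its Tamagawa measure. By \cite[Thm.~1.7]{BDW26}, every \emph{fixed} continuity set in $X(\AK)$ receives its expected share of $U(K)$. We allow the set to shrink with $B$.

For $v\mid\infty$, let $\delta_v$ be the chordal distance in a fixed projective embedding, squared if $v$ is complex. Given a nonzero ideal $\qf\subset\of_K$ and radii $r_v\in(0,1]$, the \emph{ball} around $\xi\in X(\AK)$ is
\[
W=W(\xi)=\{x\in X(\AK):x\equiv\xi\bmod\qf,\ \delta_v(x_v,\xi_v)\le r_v\text{ for }v\mid\infty\}.
\]
Put $Q=\N\qf\prod_{v\mid\infty}r_v^{-1}$ and $\varphi_\qf=\prod_{\pf\mid\qf}(1-\N\pf^{-1})$, so that
\begin{equation}\label{eq:ball}
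\tau_H(W)\asymp\varphi_\qf^5Q^{-2}.
\end{equation}
We compare the count $N$ with the prediction $M$, where
\[
N(W,B)=|\{x\in U(K)\cap W:H(x)\le B\}|,\qquad M(W,B)=\frac{\tau_H(W)}{144}B(\log B)^4.
\]

The surface has five conic fibrations $\pi_i\colon X\to\PP^1$, normalized to have their singular fibers over $0,1,\infty$. By a \emph{conic} we mean a smooth fiber $C=\pi_i^{-1}(t)$ with $t\in\PP^1(K)$, and $h(C)$ denotes the height of $t$. The restriction of $H$ is an anticanonical height on $C\cong\PP^1$. Let $\tau_C$ be half of its Tamagawa measure, so that $C$ has asymptotically $\tau_C(C(\AK))B$ points of height at most $B$. Write $d=[K:\mathbb Q]$. In the next two theorems, $\qf$ and the $r_v$ are functions of $B$, and $B\to\infty$.

\begin{theorem}\label{thm:formula}
If $\log Q=o(\log B)$, then, uniformly in $\xi\in X(\AK)$,
\[
N(W,B)\sim M(W,B)+B\sum_{h(C)\le(2Q)^{33d}}\tau_C(W).
\]
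\end{theorem}

This formula leads to the exact ranges in which equidistribution holds.

\begin{theorem}\label{thm:sharp}
\leavevmode
\begin{enumerate}
\item We have $N(W,B)/M(W,B)\to1$ uniformly in $\xi$ if and only if
\[
Q=o\big((\varphi_\qf\log B)^4\big).
\]
\item We have $N(W,B)/M(W,B)\to1$ in $\tau_H$-measure, as a function of $\xi$, if and only if $\log Q=o(\log B)$.
\item Let $\xi\in U(K)$ be fixed, and let $C_1,\dots,C_5$ be the conics through it. If $\log Q=o(\log B)$, then $N(W,B)\sim M(W,B)+B\sum_{i=1}^5\tau_{C_i}(W)$.
\end{enumerate}
\end{theorem}

Over $\mathbb Q$, for example, all $p^2+5p+1$ residue classes modulo a prime $p=p(B)$ receive their expected share precisely when $p=o((\log B)^4)$. Almost all of them do precisely when $p=B^{o(1)}$. When $Q$ is a fixed power of $B$, we show that the prediction fails for a positive proportion of centers, but we do not determine the asymptotic formula that replaces it.

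\subsection{Other approaches and earlier work}

Theorem~\ref{thm:abstract} is a relative of the Cram\'er--Wold theorem~\cite{CW36} and of its versions for infinite measures~\cite{BL09}. Like them, it rests on the injectivity of a Radon transform. The additional difficulty is that the coefficients of $s$ are confined to a lattice, which couples the places in $S$. From \cite{BDW26} we take the ideas of working on a cone and of localizing by binomials with large coefficients.

Manin's conjecture for the split quintic del Pezzo surface is due to de la Bret\`eche~\cite{Bre02} over $\mathbb Q$ and to Bernert and Derenthal~\cite{BD24} over number fields. We follow them in dividing the points among the five contractions to $\PP^2$, and we follow \cite{FP16,BD24} in counting lattice points by o-minimality. Conic fibrations were used by Browning~\cite{Bro22} and by Heath-Brown and Loughran~\cite{HBL25}, who also prove equidistribution at a fixed scale for certain nonsplit surfaces.

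For split toric varieties over $\mathbb Q$, the effective theorem of Huang~\cite{Hua21} allows moduli up to a small power of $\log B$. Shrinking real neighborhoods are studied in \cite{Hua16} for the sextic del Pezzo surface and in \cite{HdS25} for flag varieties. The local accumulation of points on curves of low degree goes back to McKinnon~\cite{McK07}, Pagelot, and Huang; see \cite{Pey21}. For our surface, it is observed qualitatively in \cite[\S1.3]{BDW26}, and Theorem~\ref{thm:sharp}(3) measures it.

\subsection{Structure of the article}

Section~\ref{sec:abstract} proves Theorem~\ref{thm:abstract}, Corollary~\ref{cor:adelic}, and Remark~\ref{rem:optimal}. Section~\ref{sec:dp5}, which is independent of it, proves Theorems~\ref{thm:formula} and~\ref{thm:sharp}.

\subsection{Notation and conventions}

The absolute value $|\cdot|_v$ is the modulus of $K_v$, and $d_v=[K_v:\RR]$ for $v\mid\infty$. We write $K_S=\prod_{v\in S}K_v$ and $|T|=\prod_{v\in S}|T_v|_v$. For $T\in K_S^\times$, the limits $T\to\infty$ and $T\to0$ are meant at every place of $S$. Let $\Delta_K$ be the discriminant and $\rho_K$ the residue of $\zeta_K$ at $1$. Put $\varphi_v=1$ for $v\mid\infty$. Implied constants may depend on $K$, on the fixed heights and test functions, and on $\epsilon>0$, but never on $W$ or $B$.

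\section{An abstract equidistribution theorem}\label{sec:abstract}

Raising all heights to the $e$-th power and replacing $a$ by $a/e$, we may assume $e=1$. In this section, $\|\cdot\|_v$ is the supremum norm, and $\tilde x\in K_S^{n+1}$ is a representative of $x\in\PP^n(K_S)$ of norm $1$ at each place.

\subsection{Measures on the cone}

For a finite set $\Lc$ of linear forms over $\of_S$, put
\[
\vartheta_\Lc(x)=\prod_{v\in S}\max\{1,|l(\tilde x)|_v:l\in\Lc\}.
\]
Adjoining the corresponding sections to $\Pc$ multiplies $H_\Pc$ by $\vartheta_\Lc\circ f$. We work on the cone $A=\PP^n(K_S)\times\RR_{>0}$ with coordinates $(x,h)$. The letter $\psi$ always denotes a function in $C_c^\infty(\RR_{>0})$.

\begin{prop}\label{prop:unique}
Let $\sigma$ be a signed Radon measure on $A$ with $|\sigma|\{h\le\lambda\}\ll\lambda^a$ for all $\lambda>0$. Suppose that $\sigma$ annihilates $\psi(h\vartheta_\Lc(x))$ for all $\psi$ and all $\Lc$ in one of the families \textup{(2)} and \textup{(3)} of Theorem~\ref{thm:abstract}. Then $\sigma=0$.
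\end{prop}

The proof occupies the next three subsections.

\subsection{Differences of heights}

For $k\ge1$ and $t\in K_S^k$, let $\Theta(t)=\prod_{v\in S}\max\{1,\|t_v\|_v\}$. Choose $c_v\in K_v$ with $q_v=|c_v|_v>1$, taking $q_v=\N\pf$ if $v=\pf$ is finite. For $I\subset S$, let $c_I\in K_S^\times$ have components $c_v$ on $I$ and $1$ elsewhere. Define
\[
\Psi(h,t)=\sum_{I\subset S}(-1)^{|I|}\psi\big(h|c_I|\Theta(t/c_I)\big),\qquad\psi^\sharp(h)=\int_{K_S^k}\Psi(h,t)\dd t.
\]
If $\|t_v\|_v\ge q_v$ for some $v$, the terms cancel in pairs. Hence $\Psi$ is continuous with compact support.

\begin{lemma}\label{lem:sharp}
Fix $k$. Let $\varsigma$ be a signed measure on $\RR_{>0}$ of finite variation on each interval $(0,\lambda]$. If $\varsigma$ annihilates $\psi^\sharp$ for all $\psi$ and all choices of the $c_v$, then $\varsigma=0$.
\end{lemma}

\begin{proof}
We have $\psi^\sharp=(\prod_vA_v)\psi$ with the commuting operators
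\[
A_v\psi(h)=\int_{\|t\|_v\le q_v}\big(\psi(h\max\{1,\|t\|_v\})-\psi(hq_v)\big)\dd t.
\]
For finite $v$, this is a positive multiple of $\psi(h)-\psi(q_vh)$. For archimedean $v$, the quotient $A_v\psi/\log q_v$ tends in $C_c^\infty$ to a negative multiple of $h\psi'(h)$ as $q_v\to1$. So $G(\lambda)=\int\psi(h/\lambda)\dd\varsigma$ is killed by a product of operators $G\mapsto\lambda G'(\lambda)$ and $G\mapsto G(\lambda)-G(\lambda/q_v)$. Each of them maps the space of smooth functions with $(\lambda\partial_\lambda)^jG\to0$ as $\lambda\to0$, for all $j\ge0$, injectively to itself. Our $G$ lies in this space. Thus $G=0$ for every $\psi$.
\end{proof}

\subsection{One section}

Assume the hypothesis of Proposition~\ref{prop:unique} for family (2). This says that $\sigma$ annihilates $\psi(h\Theta(u\cdot\tilde x))$ for all $u\in\Gamma=\of_S^{n+1}$. Normalize the Haar measure on $K_S$ so that $\of_S$ has covolume $1$, and let $\chi$ be the standard additive character. The dual lattice $\Gamma^\perp$ is the $(n+1)$-st power of a fractional $\of_S$-ideal. Hence $\prod_{v\in S}\|m\|_v\gg1$ for its nonzero elements $m$.

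\begin{lemma}\label{lem:atoms}
The measure $\sigma$ vanishes on $\PP^n(K)\times\RR_{>0}$.
\end{lemma}

\begin{proof}
Replace $u$ by $Tu$ with $T\in\of_S$ and $T\to\infty$. By dominated convergence, $\sigma$ annihilates $\psi(h)\ind_{\{u\cdot\tilde x=0\}}$, where the equation holds in $K_S$. Given $\xi\in\PP^n(K)$, choose $u_1,u_2,\ldots\in\Gamma$ orthogonal to $\xi$, any $n$ of which are linearly independent. A point $x\ne\xi$ satisfies $u_i\cdot\tilde x=0$ for fewer than $n$ indices. Letting $i\to\infty$ shows that $\sigma$ annihilates $\psi(h)\ind_{\{x=\xi\}}$.
\end{proof}

The key step replaces the lattice of coefficients by a continuum.

\begin{lemma}\label{lem:poisson}
Let $g$ be a Schwartz--Bruhat function on $K_S^{n+1}$ whose Fourier transform $\hat g(y)=\int g(u)\chi(-u\cdot y)\dd u$ has compact support. Put
\[
I_T(x,h)=|T|\int g(u)\,\psi(h\Theta(Tu\cdot\tilde x))\dd u.
\]
Then $\int I_T\dd\sigma\to0$ as $T\to\infty$ in $K_S^\times$.
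\end{lemma}

\begin{proof}
The Riemann sum $F_T=|T|^{-n}\sum_{u\in\Gamma}g(u/T)\psi(h\Theta(u\cdot\tilde x))$ has $\sigma$-integral $0$. Both $F_T$ and $I_T$ vanish for $h>\lambda=\max\operatorname{supp}\psi$. Fix $0<\alpha<\min\{a,1\}$, so that $h^{-\alpha}\ind_{\{h\le\lambda\}}$ is $|\sigma|$-integrable. By Lemma~\ref{lem:atoms}, it suffices to show that $F_T-I_T\ll h^{-\alpha}$, and that $F_T-I_T\to0$ if $x\notin\PP^n(K)$.

For $\Re s=\alpha$, we claim that $\Theta(t)^{-s}=\int_{K_S}\kappa_s(\zeta)\chi(\zeta t)\dd\zeta$ with
\[
\kappa_s(\zeta)\ll(1+|s|)^{O(1)}\kappa(\zeta),\qquad\kappa(\zeta)=\prod_{v\in S}\min\{|\zeta_v|_v^{\alpha-1},|\zeta_v|_v^{-5/4}\}.
\]
This is a local statement. At a finite place, it follows from
\[
\max\{1,|t|_v\}^{-s}=(1-q_v^{-s})\sum_{i\ge0}q_v^{-is}\ind_{\{|t|_v\le q_v^i\}}.
\]
At an archimedean place, use a smooth dyadic partition of unity. Up to powers of $1+|s|$, a smooth piece on $|t|_v\asymp2^i$ has Fourier transform $O(2^{i(1-\alpha)}(1+2^i|\zeta|_v)^{-2})$. The remaining piece is continuous, radial, compactly supported, and smooth on either side of $|t|_v=1$. Its Laplacian is a multiple of the uniform measure on $|t|_v=1$ plus a piecewise smooth radial function. So its transform is bounded, and is $O(|\zeta|_v^{-2})$ over $\RR$ and $O(|\zeta|_v^{-5/4})$ over $\mathbb C$. Summing the pieces proves the claim.

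Apply Mellin inversion to $\psi$ on the line $\Re s=\alpha$, and then the Poisson formula
\[
\sum_{u\in\Gamma}g(u/T)\chi(\zeta u\cdot\tilde x)=|T|^{n+1}\sum_{m\in\Gamma^\perp}\hat g(T(m-\zeta\tilde x)).
\]
The term $m=0$ gives $I_T$. Therefore $F_T-I_T\ll h^{-\alpha}\int\kappa\dd\rho_{T,x}$, where $\rho_{T,x}$ is the measure on $K_S$ with density
\[
|T|\cdot|\{m\in\Gamma^\perp\setminus\{0\}:\|m-\zeta\tilde x\|_v\le c/|T_v|_v\text{ for all }v\in S\}|
\]
and $c$ depends only on $g$.

We bound the mass of a box $\{|\zeta_v|_v\le Z_v\}$ with $Z_v\in|K_v^\times|_v$. Put $Z_v^+=\max\{Z_v,|T_v|_v^{-1}\}$. To each $m$ that contributes, attach one admissible $\zeta$ in the box. If $\zeta,\zeta'$ are attached to $m\ne m'$, the lower bound for $\prod_v\|m-m'\|_v$ gives
\[
\prod_{v\in S}\max\{|\zeta_v-\zeta'_v|_v,|T_v|_v^{-1}\}\gg1.
\]
Comparing $m$ with $0$ shows likewise that $\prod_vZ_v^+\gg1$ if any $m$ contributes. For large $T$, we can then cover the box by $O(\prod_vZ_v^+)$ boxes whose radii are at least $|T_v|_v^{-1}$ and have sufficiently small product. Each contains at most one attached point. So $O(\prod_vZ_v^+)$ vectors $m$ contribute, and each contributes mass $O(\prod_vZ_v/Z_v^+)$. The box thus has mass $O(\prod_vZ_v)$, uniformly in $x$ and $T$.

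Since $\sum_Z\prod_v\min\{Z_v^\alpha,Z_v^{-1/4}\}$ converges when $Z_v$ runs through $q_v^{\mathbb Z}$, the integral $\int\kappa\dd\rho_{T,x}$ is bounded. If $x\notin\PP^n(K)$, no nonzero $m\in\Gamma^\perp$ lies on $K_S\tilde x$. As $\Gamma^\perp$ is discrete, each fixed box then has mass $0$ for large $T$, and the integral tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unique} for family \textup{(2)}]
Apply Lemma~\ref{lem:poisson} to $T/c_I$ and $\psi(|c_I|\,\cdot)$, multiply by $(-1)^{|I|}|c_I|$, and sum over $I$. We find that the $\sigma$-integral of
\[
|T|\int g(u)\Psi(h,Tu\cdot\tilde x)\dd u
\]
tends to $0$. These functions are uniformly bounded and supported in a fixed compact set. They converge to $Rg(x)\psi^\sharp(h)$, where $Rg(x)$ is the density at $0$ of the image of $g\dd u$ under $u\mapsto u\cdot\tilde x$. By Fourier inversion, $Rg(x)$ is a fixed positive multiple of $\int_{K_S}\hat g(\zeta\tilde x)\dd\zeta$.

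Here $\hat g$ may be any test function with compact support in $\prod_v(K_v^{n+1}\setminus\{0\})$, so the functions $Rg$ are dense in $C(\PP^n(K_S))$. Hence $\sigma$ annihilates $\phi(x)\psi^\sharp(h)$ for every continuous $\phi$. Lemma~\ref{lem:sharp}, applied to the image of $\phi\sigma$ under $h$, gives $\sigma=0$.
\end{proof}

\subsection{Binomials}\label{sec:binomials}

\begin{proof}[Proof of Proposition~\ref{prop:unique} for family \textup{(3)}]
Choose an index $i_v$ for every $v\in S$. Let $x_*\in K_S$ collect the chosen coordinates of $\tilde x$, and let $x'\in K_S^n$ collect the others. On the chart $O=\{x_*\in K_S^\times\}$, put $z=x'/x_*$.

Let $\rho\in K_S^\times$ and $y\in K_S^n$. At each place, pad the forms $\rho x_*$ and $x'_j-y_jx_*$ with zero forms. They become the components of a system of binomials over $K_S$, one for each pair $0\le i\le j\le n$. Multiply this system by $T$, and round its coefficients to $\of_S$ with bounded error to obtain $\Lc$. As $T\to\infty$, the function $|T|^{-1}\vartheta_\Lc$ converges uniformly to the positive function
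\[
\vartheta_{\rho,y}(x)=\prod_{v\in S}\max\{|\rho x_*|_v,\|x'-yx_*\|_v\}.
\]
So $\sigma$ annihilates all $\psi(h\vartheta_{\rho,y})$, and in particular
\[
\sum_{I\subset S}(-1)^{|I|}\psi\big(h\vartheta_{c_I\rho,y}(x)/|\rho|\big)=\ind_O(x)\,\Psi\big(h|x_*|,(z-y)/\rho\big).
\]
Integrate against $|\rho|^{-n}\phi(y)\dd y$ with $\phi\in C_c(K_S^n)$, and let $\rho\to0$. It follows that $\sigma$ annihilates $\phi(z)\psi^\sharp(h|x_*|)$. By Lemma~\ref{lem:sharp}, $\sigma$ vanishes over $O$. These charts cover $\PP^n(K_S)$.
\end{proof}

\subsection{Proof of the equidistribution theorem}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Consider the measures
\[
\nu_B=N(\Pc,B)^{-1}\sum_{x\in V}\delta_{(f(x),\,H_\Pc(x)/B)}
\]
on $A$. By \eqref{eq:regular}, $\nu_B\{h\le\lambda\}\to\lambda^a$. So every sequence $B\to\infty$ has a subsequence along which $\nu_B$ converges vaguely, and no mass escapes to $h=0$.

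Assume (2) or (3), and let $c(\Lc)$ be the limit of the ratio belonging to $\Lc$. Then $\nu_B\{h\vartheta_\Lc\le\lambda\}\to c(\Lc)\lambda^a$. Hence the image of any limit point $\nu$ under the proper map $h\vartheta_\Lc$ is $c(\Lc)\dd(h^a)$. By Proposition~\ref{prop:unique}, these images determine $\nu$, so $\nu_B\to\nu$. Dilating $h$ by $\lambda$ and multiplying the measure by $\lambda^a$ preserves the images, and therefore preserves $\nu$. Thus $\nu=\mu\otimes\mathrm d(h^a)$ for a probability measure $\mu$. Restricting to $\{h\le1\}$ gives (1).

Conversely, (1) and \eqref{eq:regular} imply $\nu_B\to\mu\otimes\mathrm d(h^a)$. For every continuous $\vartheta>0$, the set $\{h\vartheta\le1\}$ has null boundary, so
\begin{equation}\label{eq:converse}
\nu_B\{h\vartheta\le1\}\to\int\vartheta^{-a}\dd\mu.
\end{equation}
This gives (2), (3), and the limits. If a finite measure $\mu'$ has the same integrals as $\mu$, apply Proposition~\ref{prop:unique} to $(\mu-\mu')\otimes\mathrm d(h^a)$.
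\end{proof}

\subsection{Corollary and optimality}

\begin{proof}[Proof of Corollary~\ref{cor:adelic}]
Theorem~\ref{thm:abstract} applies to every $S$, and continuous functions depending on finitely many places are dense in $C(\PP^n(\AK))$. For the second statement, take $S$ large and apply \eqref{eq:converse} to a continuous extension of $H/H_\Pc$.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:optimal}]
The set $\PP^n(K)$ satisfies \eqref{eq:manin} with $a=n+1$ and is equidistributed for a Tamagawa probability measure $\mu_0$ \cite[\S6]{Pey95}. Let $\phi\ne0$ be real and continuous, with $|\phi|\le1$ and $\int\phi\dd\mu_0=0$. Include each rational point $x$ in $V$ independently with probability $(1+\phi(x))/2$. By the strong law of large numbers, $V$ almost surely has density $1/2$ and limit measure $(1+\phi)\mu_0\ne\mu_0$. Yet it satisfies \eqref{eq:manin} for $\mu_0$ whenever $\int\phi\,\vartheta_\Lc^{-a}\dd\mu_0=0$. Finitely many such linear conditions on $\phi$ can always be met.

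If $v\in S$ is not real, choose a unitary character $\omega$ of $K_v^\times$ whose restriction to $\{|t|_v=1\}$ has order greater than $n$. Let
\[
\phi(x)=|\tilde x_0\cdots\tilde x_n|_v\,\Re\,\omega(x_1\cdots x_n/x_0^n).
\]
A set $\Lc$ of $n-1$ binomials defines a disconnected graph on $\{0,\dots,n\}$. Take a component $J$ that does not contain $0$, and multiply its coordinates by $t$ with $|t|_v=1$. This preserves $\mu_0$ and $\vartheta_\Lc$, and it multiplies the value of $\omega$ by $\omega(t)^{|J|}$. So the required integrals vanish.

Finally, the choice $i_v=0$ in Section~\ref{sec:binomials} uses only $n+1$ binomials. Normalize $\tau$ to mass $1$. Under \eqref{eq:manin} for these sets, every limit point of $\nu_B$ agrees with $f_*\tau\otimes\mathrm d(h^a)$ over $O$. If $O$ carries all of $f_*\tau$, comparing masses shows that they agree everywhere.
\end{proof}

\section{Small scales on split del Pezzo surfaces of degree 5}\label{sec:dp5}

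We count most points of $W$ through one of the five contractions to $\PP^2$, and the remaining ones along conics. The main task is to keep every error small compared with $\tau_H(W)$, even when $W$ meets the lines.

\subsection{Counting in projective space}

Let $n\in\{1,2\}$. From now on, $\|\cdot\|_v$ is the supremum norm at finite places and the $d_v$-th power of the Euclidean norm at archimedean places. On $\PP^n$, put
\[
h(x)=\prod_v\|x\|_v,\qquad\delta_v(x,y)=\frac{\|x\wedge y\|_v}{\|x\|_v\|y\|_v}.
\]
Let $\tau_n=\rho_K|\Delta_K|^{-n/2}\prod_v\varphi_v\omega_v$ be the associated Tamagawa measure, with local measures $\omega_v$. Let $\nu=\tau_n\otimes u^n\dd u$ on $\PP^n(\AK)\times\RR_{>0}$.

Let $p_1,\dots,p_{n+1}$ be the standard basis vectors, and let $p_{n+2}$ be minus their sum. Put $h_j(x)=\prod_v\delta_v(x,p_j)^{-1}$. If this is finite, let $\nf_j(x)$ be the ideal with $|\nf_j(x)|_\pf=\delta_\pf(x,p_j)$ for all $\pf$. For rational $x\ne p_j$, the product formula gives $\N\nf_j(x)\le h_j(x)\ll h(x)$.

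A \emph{pattern} is a family $\bb=(b_{j,v})$, where $b_{j,v}\le1$ is a power of $q_v$, and now $q_\pf=\N\pf$ and $q_v=2$ for $v\mid\infty$. We require $b_{j,v}\ne1$ for at most one $j$ at each place and for only finitely many places. Let $\bfr_j$ be the ideal with $|\bfr_j|_\pf=b_{j,\pf}$, and put
\[
|b_j|=\prod_vb_{j,v}^{-1},\qquad D(\bb)=\{x\in\PP^n(\AK):\delta_v(x,p_j)\le b_{j,v}\text{ for all }j,v\}.
\]
For $Y\ge1$ and $\af$ in a fixed set of representatives of the class group, define
\begin{align*}
\Lambda&=\{y\in\af^{\oplus(n+1)}:y\wedge p_j\equiv0\bmod\af\bfr_j\text{ for all }j\},\\
\Bc&=\Big\{y\in\prod_{v\mid\infty}K_v^{n+1}:\|y\|_v\le Y^{d_v/d},\ \|y\wedge p_j\|_v\le b_{j,v}Y^{d_v/d}\text{ for all }j,v\Big\}.
\end{align*}
Let $\lambda_1,\dots,\lambda_N$, with $N=(n+1)d$, be the successive minima of $\Lambda$ with respect to $\Bc$. Put
\[
E(\bb,Y)=\sum_\af\sum_{i=0}^{N-1}(\lambda_1\cdots\lambda_i)^{-1}.
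\]
The trivial pattern satisfies $E(\ind,Y)\ll Y^{n+1-1/d}$.

A \emph{cell modulo $\mf$} is a subset $\Omega\subset\PP^n(\AK)\times\RR_{>0}$ defined by one residue class modulo $\mf$ and by a semialgebraic condition of bounded complexity on $((x_v)_{v\mid\infty},u)$. Write $\#\Omega$ for the number of $x\in\PP^n(K)$ with $(x,h(x))\in\Omega$.

\begin{lemma}\label{lem:cell}
Every cell $\Omega\subset D(\bb)\times(0,Y]$ modulo $\mf$ satisfies
\[
\#\Omega=\nu(\Omega)+O\big((Y\N\mf)^\epsilon E(\bb,Y)\big).
\]
\end{lemma}

\begin{proof}
Fix $\af$. Let $\mathcal R$ be the set of archimedean vectors $y$ in Schanuel's fundamental domain for the units~\cite{Sch79} such that $([y],\prod_{v\mid\infty}\|y\|_v/\N\af)$ satisfies the semialgebraic condition. It lies in a bounded multiple of $\Bc$ and does not contain $0$. The sets $\mathcal R$ and their linear images form a definable family in the o-minimal structure $\RR_{\exp}$.

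For such a family of bounded sets and any lattice $\Lambda'$ with minima $\lambda_i'$, Barroero and Widmer \cite[Thm.~1.3]{BW14} prove
\begin{equation}\label{eq:BW}
|\mathcal R\cap\Lambda'|-\frac{\vol\mathcal R}{\det\Lambda'}\ll\sum_{i=0}^{N-1}\frac{V_i}{\lambda_1'\cdots\lambda_i'},
\end{equation}
where $V_i$ is the total volume of the projections to the $i$-dimensional coordinate subspaces. Apply a linear map that makes $\Bc$ comparable to the unit ball. Then $V_i\ll1$, and the minima may be taken with respect to $\Bc$.

The residue class defines a sublattice $\Lambda_\mf\subset\Lambda$ of index $\N\mf^n$ in $\af^{\oplus(n+1)}$. We must count its vectors whose coordinates generate $\af$. M\"obius inversion leads to the lattices $\Lambda'=\cf(\Lambda_\mf\cap(\ef\af)^{\oplus(n+1)})$, with squarefree $\ef\mid\mf$ and $\cf$ coprime to $\mf$. Their index in $\Lambda_\mf$ is $\N\ef\,\N\cf^{n+1}$. The main terms therefore add up to
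\[
\frac{\vol\mathcal R}{\det(\af^{\oplus(n+1)})\,\zeta_K(n+1)\,|\PP^n(\of_K/\mf)|}.
\]
Sum over $\af$, divide by the number of roots of unity, and use polar coordinates. The result is $\nu(\Omega)$ times a constant that does not depend on $\Omega$. The constant is $1$, because Schanuel's theorem agrees with Peyre's prediction \cite[\S6]{Pey95}.

It remains to bound the error for fixed $\ef$. By Minkowski's theorem, $\cf^{-1}$ has a nonzero element whose conjugates are all $O(\N\cf^{-1/d})$. It maps $\Lambda'$ into $\Lambda$, so $\lambda_i'\gg\N\cf^{1/d}\lambda_i$. Also $\lambda_d\ll\lambda_1$, since $\Lambda$ is an $\of_K$-module. There is thus a number $c_0\asymp\lambda_1^{-d}\ll Y$ such that $\mathcal R\cap\Lambda'$ is empty for $\N\cf>c_0$. For $\N\cf\le c_0$, the error in \eqref{eq:BW} is
\[
\ll\sum_{i=0}^{N-1}\frac{\N\cf^{-i/d}}{\lambda_1\cdots\lambda_i}\ll\frac{E(\bb,Y)}{\N\cf},
\]
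because the term $i=d$ dominates those with $i<d$. Summing over $\cf$ costs a factor $\log2Y$. Finally, the main terms with $\N\cf>c_0$ contribute $\ll c_0^{-n}(\lambda_1\cdots\lambda_N)^{-1}\ll(\lambda_1\cdots\lambda_d)^{-1}\le E(\bb,Y)$.
\end{proof}

\subsection{Some geometry of numbers}

For a single pattern, $E(\bb,Y)$ can be as large as the main term. On average it is smaller.

\begin{lemma}\label{lem:average}
Let $A_1,\dots,A_{n+2},Y,Z\ge1$, and put $A=\prod_jA_j$ and $R=A/Y$. If $R\ll A_j$ and $ZR\ll A_jA_k$ for all $j\ne k$, then
\[
\sum_{\bb:\ |b_j|\asymp A_j}E(\bb,Y)\ll Y^{n+1+\epsilon}A^{1-n}Z^{-1/(5d)}.
\]
\end{lemma}

\begin{proof}
The hypotheses give $A_j,Z\ll Y$, and there are $O(A)$ patterns in the sum. Fix $\af$. By Mahler's transference theorem, there is a nonzero $K$-linear form $\ell$ whose trace is integral on $\Lambda$ and is $O(1/\lambda_N)$ on $\Bc$. Put $\ell_j=\ell(p_j)$. Since $\sum_j\ell_j=0$, the set $J=\{j:\ell_j\ne0\}$ has at least two elements.

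The lattice $\Lambda$ contains $(\af\prod_{k\ne j}\bfr_k)p_j$. At the place $v$, the body $\Bc$ contains $zp_j$ whenever $|z|_v$ is at most a small multiple of $Y^{d_v/d}\prod_{k\ne j}b_{k,v}$. Evaluating $\ell$ on these vectors yields
\begin{equation}\label{eq:dual}
h_\bb(\ell):=\prod_v\max_j\frac{|\ell_j|_v}{b_{j,v}}\ll\lambda_N^{-d}R.
\end{equation}
The product formula gives $h_\bb(\ell)\gg A_j\gg R$ for $j\in J$. Hence $\lambda_N\ll1$. By Minkowski's second theorem, the contribution of $\af$ to $E(\bb,Y)$ is therefore $O(\lambda_NY^{n+1}A^{-n})$.

Let $F=Z^{1/5}$. The patterns with $\lambda_N^d\le1/F$ contribute an acceptable amount. Each of the others admits an $\ell$ with $h_\bb(\ell)\ll FR$. Fix such an $\ell$ up to scalars. The ideals $\mathfrak l_j=\ell_j(\sum_k\ell_k\of_K)^{-1}$, for $j\in J$, have norm at most $h_\ind(\ell)$. As at most one $b_{j,v}$ differs from $1$ at each place, we have
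\[
h_\bb(\ell)\ge h_\ind(\ell)\prod_{j\in J}\N\big(\bfr_j(\bfr_j+\mathfrak l_j)^{-1}\big).
\]
By the divisor bound, there are $O(Y^\epsilon FR/h_\ind(\ell))$ choices for $(b_j)_{j\in J}$, including their archimedean components. For given $J$, the form $\ell$ runs through points of height $O(FR)$ in a projective space of dimension $|J|-2$. So the number of patterns belonging to $J$ is
\[
\ll Y^\epsilon(FR)^{|J|-1}\prod_{i\notin J}A_i.
\]
Choose $j\ne k$ in $J$. Since $A_k\ll FR$, the second hypothesis gives $A_j\gg Z/F$. Using $R\ll A_i$ for $i\in J\setminus\{j\}$, we see that the last display is $O(Y^\epsilon AF^4/Z)=O(Y^\epsilon AZ^{-1/5})$. As $\lambda_N\ll1$, these patterns also contribute an acceptable amount.
\end{proof}

\subsection{Passage to the plane}

Until the proof of Theorem~\ref{thm:formula} is complete, $B\to\infty$ along a sequence on which $\xi$ is arbitrary and $\log Q=o(\log B)$. In particular, $\tau_H(W)=B^{o(1)}$. Put $r_\pf=|\qf|_\pf$.

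Fix one of the five contractions $X\to\PP^2$, with centers $p_1,\dots,p_4$. Then
\[
H=\frac{\theta h^3}{h_1h_2h_3h_4},\qquad\tau_H=\frac{\rho_K^5}{|\Delta_K|}\,\theta^{-1}\prod_v\varphi_v^5\tilde\omega_v,\qquad\tilde\omega_v=\frac{\omega_v}{\prod_j\delta_v(\cdot,p_j)},
\]
where $\theta>0$ is continuous on $X(\AK)$ and depends on finitely many places. We have $\tilde\omega_\pf(X(K_\pf))=1+5q_\pf^{-1}+q_\pf^{-2}$, and $\tilde\omega_\pf(W_\pf)=r_\pf^2$ for $\pf\mid\qf$. This gives \eqref{eq:ball}.

A \emph{step function} is a function that is constant on the pieces of a fixed finite partition of $X(\AK)$, defined by residue classes modulo some ideal $\qf_0$ and by semialgebraic archimedean conditions. Continuous functions can be approximated uniformly from above and below by step functions. We shall also use a property of point blow-ups that is visible in the standard charts:
\begin{itemize}
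\item[$(*)$] If a $\pf$-adic point has distance exactly $q_\pf^{-k}$ from the center, then its class modulo $\pf^{k+m}$ determines the class of its lift modulo $\pf^m$.
\end{itemize}

Fix $\gamma,\eta>0$ and a product of intervals $\mathcal A\subset\RR^4$. Let $\Mc$ be the set of $x\in U(K)$ such that, for all $j\ne k$,
\begin{equation}\label{eq:chamber}
H\le B,\qquad h_1h_2h_3h_4\le\gamma hh_j,\qquad B^\eta h_jh_k\le h,\qquad\Big(\frac{\log h_i}{\log B}\Big)_i\in\mathcal A.
\end{equation}
Let $\Pi_\eta$ be the polytope of all $a\in\RR_{\ge0}^4$ such that, for distinct $i,j,k$,
\[
\max\{a_i,\eta\}+a_j+a_k\le\tfrac13(1+a_1+a_2+a_3+a_4).
\]
Where $a_4$ is the smallest coordinate, $\Pi_0$ is the simplex $5a_4+2\sum_{j\le3}(a_j-a_4)\le1$. Hence $\vol\Pi_0=4/(4!\cdot40)=1/240$. As $\eta\to0$, the $\Pi_\eta$ exhaust the interior of $\Pi_0$.

\begin{prop}\label{prop:plane}
We have $|\Mc\cap W|=\big(\tfrac13\vol(\Pi_\eta\cap\mathcal A)+o(1)\big)\tau_H(W)B(\log B)^4$.
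\end{prop}

\begin{proof}
The left side is monotone in $\theta$, and the right side is linear in $1/\theta$. So we may assume that $\theta$ is a step function. Let $\Omega$ be the set of $(x,u)\in\PP^2(\AK)\times\RR_{>0}$ such that $x$ avoids the six lines at the archimedean places, lifts to $W$, and satisfies \eqref{eq:chamber} with $u$ in place of $h$. Then $|\Mc\cap W|=\#\Omega$. On $\Omega$ we have $h_1h_2h_3h_4\ll u^{4/3}$, and hence $1\le u\ll B^{3/5}$.

\emph{Comparison with the volume.} Attach a pattern to $x$ as follows. Take $\bfr_j=\nf_j(x)$. At each archimedean place, round the distance to the nearest $p_j$ up to a power of $2$, breaking ties by the index. Then $|b_j|\asymp h_j(x)$. Partition $\Omega$ according to $\bb$ and to dyadic ranges $Y/2<u\le Y$. For a nonempty part with $|b_j|\asymp A_j$, we have $Y^3/A\ll B$, and Lemma~\ref{lem:average} applies with $Z=B^\eta$.

In each part, substitute $\N\bfr_j$ for the finite part of $h_j$ in \eqref{eq:chamber}. Away from $\qf\qf_0$, express the condition $\nf_j(x)=\bfr_j$ by M\"obius inversion in terms of the conditions $\bfr_j\ef_j\mid\nf_j(x)$, with $\ef_j$ coprime to $\qf\qf_0$. This is valid at rational points of $U$ and $\nu$-almost everywhere. By $(*)$, each resulting set is a disjoint union of $O(Q^3)$ cells contained in $D(\bb)\times(0,Y]$.

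Put $\ef=\ef_1\cdots\ef_4$ and $\beta=\eta/(10d)$. By Lemmas~\ref{lem:cell} and~\ref{lem:average}, the terms with $\N\ef\le B^\beta$ have total error $O(B^{1+\beta-\eta/(5d)+\epsilon})$. A rational point counted in a term with $\N\ef>B^\beta$ lies in $U$ and has $H(x)\ll B^{1-\beta}$. It occurs $O(B^\epsilon)$ times, by the divisor bound. Since $U(K)$ has $O(T^{1+\epsilon})$ points of height at most $T$ \cite{BD24}, these terms count $O(B^{1-\beta+\epsilon})$ points in total. Each of them has volume $O(Y^3(A\N\ef)^{-2})$, so their total volume obeys the same bound. Therefore
\[
\#\Omega=\nu(\Omega)+O(B^{1-\beta+\epsilon}).
\]

\emph{Evaluation of the volume.} We use Karamata's method. Let $\varsigma_B$ be the image of the measure
\[
\frac{\ind_W\,\theta^{-1}h_1h_2h_3h_4}{\tau_H(W)(\log B)^4}\dd\tau_2
\]
under $x\mapsto a=(\log h_j/\log B)_j$. We claim that $\varsigma_B$ converges vaguely to the Lebesgue measure on $\RR_{\ge0}^4$. By the continuity theorem for Laplace transforms, it suffices to show that
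\begin{equation}\label{eq:laplace}
\int_W\theta^{-1}\prod_jh_j^{1-s_j}\dd\tau_2\sim\frac{\tau_H(W)}{s_1s_2s_3s_4}
\end{equation}
when the numbers $s_j\log B$ are fixed and positive.

Let $S$ consist of the archimedean places and the primes dividing $\qf\qf_0$. For $\pf\notin S$ and $q=q_\pf$, the local factor on the left is
\[
\varphi_\pf\bigg(1+\frac1q-\frac3{q^2}+\sum_j\frac{1-q^{-2}}{q^{1+s_j}-1}\bigg)=G_\pf(s)\prod_j(1-q^{-1-s_j})^{-1}.
\]
Here $G_\pf(s)=1+O(q^{-2})$ is continuous for $s_j\ge0$, and $G_\pf(0)=\varphi_\pf^5(1+5q^{-1}+q^{-2})$. Since $s_j\log\N(\qf\qf_0)\to0$, the product of these factors is asymptotic to
\[
\frac{\rho_K^4}{s_1s_2s_3s_4}\prod_{v\in S}\varphi_v^4\prod_{\pf\notin S}G_\pf(0).
\]
At the places in $S$, we must integrate $\theta^{-1}\prod_{v,j}\delta_v(\cdot,p_j)^{s_j}$ against $\prod_v\tilde\omega_v$. Uniformly in $v$, we have $\tilde\omega_v\{\delta_v(\cdot,p_j)\le y\}\ll y$ and $\tilde\omega_v(W_v)\gg r_v^2$. So the mean of $-\log\delta_v(\cdot,p_j)$ on $W_v$ is $O(1-\log r_v)$. These means add up to $O(\log2Q)=o(\log B)$. Replacing the $s_j$ by $0$ thus changes the integral by a factor $1+o(1)$, and \eqref{eq:laplace} follows.

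Now substitute $z=\theta u^3/(Bh_1h_2h_3h_4)$, so that $u^2\dd u=\frac13B\theta^{-1}h_1h_2h_3h_4\dd z$ and $0<z\le1$. For fixed $z$, we have $\log u/\log B=\frac13(1+\sum_ja_j)+o(1)$. Hence \eqref{eq:chamber} becomes $a\in\Pi_\eta\cap\mathcal A$, up to $o(1)$ in the inequalities. For all $z$, it confines $a$ to a fixed bounded set. The claim and dominated convergence in $z$ complete the proof.
\end{proof}

\subsection{Passage to conics}

Fix two of the fibrations, and write $t$ and $t'$ for their values. After permuting $0,1,\infty$ in the second factor, $(t,t')\colon X\to\PP^1\times\PP^1$ is the blow-up of the three points $(p_j,p_j)$, also over $\of_K$. Put
\[
g_v=\prod_{j=1}^3\max\{\delta_v(t,p_j),\delta_v(t',p_j)\}^{-1},\qquad g=\prod_vg_v.
\]
Let $C_t$ be the conic over $t\in\PP^1(K)\setminus\{p_1,p_2,p_3\}$; all sums over $t$ run through this set. On $C_t(\AK)$ we have $g\ll h(t)^3$. With a new continuous function $\theta>0$,
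\begin{equation}\label{eq:conic}
H=\frac{\theta\,h(t)^2h(t')^2}{g},\qquad\mathrm d\tau_{C_t}=\frac{g}{2\theta\,h(t)^2}\dd\tau_1(t').
\end{equation}

\begin{lemma}\label{lem:conic}
Replace $\theta$ in \eqref{eq:conic} by a positive step function. Let $0<\eta\le1/(50d)$, $G=B^{4\eta}$, and $h(t)\le B^{1/3}$. The number of points of $U(K)\cap W$ on $C_t$ with $H\le B$ and $g\le G$ is
\[
B\,\tau_{C_t}(W\cap\{g\le G\})+O\big(B^{1-1/(12d)}h(t)^{-2}\big).
\]
\end{lemma}

\begin{proof}
The conditions imply $h(t')\le Y$ with $Y\asymp(BG)^{1/2}/h(t)\ge B^{1/6}$. There are $O(B^\epsilon)$ possibilities for the ideals $\nf_j(t)+\nf_j(t')$, and they determine the finite part of $g$. Fix them. Use $(*)$ at the primes dividing $\qf\qf_0$, and M\"obius inversion over divisors of the $\nf_j(t)$ at the other primes. This writes the condition on $(t',h(t'))$ as a signed sum of $O(B^\epsilon)$ cells. By Lemma~\ref{lem:cell} for the trivial pattern, the error is $O(B^\epsilon Y^{2-1/d})=O(B^{1+4\eta-1/(6d)+\epsilon}h(t)^{-2})$. Integrating $u\dd u$ gives the main term.
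\end{proof}

To sum over $t$, we need the local masses
\[
m_v(t)=\int_{(t,t')\in W_v}g_v(t,t')\dd\omega_v(t')\qquad(v\in S),
\]
where $S$ now consists of the archimedean places and the primes dividing $\qf$. The next two statements do not involve $B$ and hold for all $Q$.

\begin{lemma}\label{lem:fibers}
Suppose that the archimedean radii are sufficiently small. For each $v\in S$, there are $w_v\in[r_v,1]$ and $t_v\in\PP^1(K_v)$ with $\min_j\delta_v(t_v,p_j)\ll w_v^2$ such that either
\[
m_v(t)\ll\frac{r_v}{w_v}\ind_{\{\delta_v(t,t_v)\ll r_vw_v\}},
\]
or $w_v=r_v$, $t_v\in\{p_1,p_2,p_3\}$, and
\[
m_v(t)\ll\varphi_v\sum_{k\ge0}\ind_{\{\delta_v(t,t_v)\ll r_v^2q_v^{-k}\}}.
\]
At finite places, all implied constants can be taken to be $1$.
\end{lemma}

\begin{proof}
We use coordinates on the residue disk of $\xi_v$ if $v$ is finite, and finitely many fixed charts otherwise. Away from the three nodes of the singular fibers, $t$ is one of two local coordinates. There the first alternative holds with $w_v=1$ and $t_v=t(\xi_v)$.

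Near a node, there are coordinates with $t=xy$ and $t'=y$, where $t$ and $t'$ are centered at $p_j$. The measure on the fiber is then $\mathrm dx/|x|_v=\mathrm dy/|y|_v$, up to a bounded factor if $v\mid\infty$. Let $\xi_v=(x_0,y_0)$ and, say, $w=|x_0|_v\ge|y_0|_v$. Suppose that $w>r_v$, or that $w/r_v$ is large if $v\mid\infty$. Then $|x|_v\asymp w$ and $|xy-x_0y_0|_v\ll r_vw$ on $W_v$, and the first alternative holds with $w_v=w$.

Otherwise $|x|_v,|y|_v\ll r_v$ on $W_v$. The shell $|x|_v\asymp r_vq_v^{-k}$ has mass $\ll\varphi_v$, and it meets the fiber in $W_v$ only if $|t|_v\ll r_v^2q_v^{-k}$. This gives the second alternative.
\end{proof}

\begin{prop}\label{prop:sums}
For $T\ge1$ and $G\ge2Q$, we have
\begin{align}
\sum_{T\le h(t)\le(2Q)^{33d}}\tau_{C_t}(W)&\ll\frac{\varphi_\qf}{Q}\big(T^{-1/3}+Q^{-1/2}\big),\label{eq:small}\\
\sum_{T/2<h(t)\le T}\tau_{C_t}(W\cap\{g\le G\})&\ll\tau_H(W)(\log G)^3+Q^\epsilon T^{-1/(11d)}.\label{eq:large}
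\end{align}
\end{prop}

\begin{proof}
Covering $W$ by $O(1)$ smaller balls, we may apply Lemma~\ref{lem:fibers}. Let $d_G(t)$ be the number of triples of ideals $\dfr_j\mid\nf_j(t)$ that are coprime to $\qf$ and have norms at most $G$. Outside $S$, the conditions $t'\equiv p_j\bmod\dfr_j$ have measure at most $1/\N(\dfr_1\dfr_2\dfr_3)$. So \eqref{eq:conic} gives
\begin{equation}\label{eq:mass}
\tau_{C_t}(W\cap\{g\le G\})\ll\varphi_\qf\,h(t)^{-2}\,d_G(t)\,m(t),\qquad m=\prod_{v\in S}m_v.
\end{equation}
Call a product of local disks at the places of $S$ a \emph{disk} $D$, and let $|D|$ be the reciprocal of the product of its radii. By Lemma~\ref{lem:fibers},
\[
m\le\sum_Dc_D\ind_D,\qquad c_D\ll1,\qquad\sum_D\frac{c_D}{|D|}\ll Q^{-2},
\]
where the disks are indexed by integers $k_v\ge0$ at the places where the second alternative holds.

For \eqref{eq:small}, put $P=\prod_vw_v^{-1}$. All these disks lie in one disk $D_0$ with $|D_0|\asymp QP$. The divisor bound gives $d_\infty(t)m(t)\ll h(t)^\epsilon P/Q$. Every $t\in D_0$ in our sum satisfies $P^2\ll h_1(t)h_2(t)h_3(t)\ll h(t)^3$. Distinct rational points of height at most $Y$ satisfy $\prod_v\delta_v(t_1,t_2)\ge Y^{-2}$. Subdividing $D_0$ at one archimedean place shows that it contains $O(1+Y^2/(QP))$ of them. Hence the range $h(t)\asymp Y$ contributes
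\[
\ll\frac{\varphi_\qf P}{Q}\,Y^{\epsilon-2}\Big(1+\frac{Y^2}{QP}\Big)\ll\frac{\varphi_\qf}{Q}\,Y^\epsilon\big(Y^{-1/2}+Q^{-1}\big).
\]
Summing over dyadic $Y$ proves \eqref{eq:small}.

For \eqref{eq:large}, only disks with $\prod_vq_v^{k_v}\ll T^3$ matter. By Rankin's trick, there are $O((QT)^\epsilon)$ of them. Pairing complementary divisors, we may restrict $d_G(t)$ to $\N\dfr_j\ll T^{1/2}$ at the cost of a factor $8$. Each triple $\dfr$ that occurs is a pattern with trivial archimedean part. By Lemma~\ref{lem:cell}, the number of $t\in D\cap D(\dfr)$ of height at most $T$ is
\[
\ll\frac{\varphi_\qf T^2}{|D|\,\N(\dfr_1\dfr_2\dfr_3)}+(QT)^\epsilon E(\dfr,T).
\]
Since $G\ge\N\qf$, Mertens' theorem bounds the sum of $1/\N\dfr_j$ by $O(\varphi_\qf\log G)$. Lemma~\ref{lem:average}, with $n=1$ and $Z=T^{1/2}$, gives $\sum_\dfr E(\dfr,T)\ll T^{2-1/(10d)+\epsilon}$. By \eqref{eq:mass}, the left side of \eqref{eq:large} is therefore
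\[
\ll\varphi_\qf^5Q^{-2}(\log G)^3+(QT)^\epsilon T^{-1/(10d)}.\qedhere
\]
\end{proof}

\subsection{Completion of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Call a conic \emph{small} if $h(C)\le(2Q)^{33d}$, and put $\Sigma=B\sum_{C\text{ small}}\tau_C(W)$ and $M=M(W,B)$. Fix $0<\eta\le1/(50d)$. On a small conic, the condition $g\le B^{4\eta}$ is automatic for large $B$. There are $B^{o(1)}$ small conics, and any two meet in at most one point. Apply Lemma~\ref{lem:conic} to step functions approximating $\theta$ from both sides. It follows that the small conics contribute $(1+o(1))\Sigma+o(M)$ to $N(W,B)$.

Next consider the five sets $\Mc$, with $\mathcal A=\RR^4$. For a given contraction, number the fibrations so that $\pi_j$, for $j\le4$, is the pencil of lines through $p_j$. Then $\pi_5$ is the pencil of conics through all four points, and each of the five fibrations plays this role for exactly one contraction. Comparing divisor classes gives
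\[
h(\pi_j(x))\asymp\frac h{h_j}\quad(j\le4),\qquad h(\pi_5(x))\asymp\frac{h^2}{h_1h_2h_3h_4}.
\]
On $\Mc$ all five heights are $\gg B^\eta$, so $\Mc$ avoids the small conics. If $\gamma$ is small, then $h(\pi_5(x))$ is strictly the largest of them on $\Mc$, so the five sets are disjoint. Since $5\cdot\frac13\cdot\frac1{240}=\frac1{144}$, Proposition~\ref{prop:plane} gives the required lower bound as $\eta\to0$.

For the upper bound, take $\gamma$ large. Given $x\in U(K)$ with $H(x)\le B$, choose the contraction for which $h(\pi_5(x))$ is largest. Then the second condition in \eqref{eq:chamber} holds. If $x\notin\Mc$, then $h<B^\eta h_3h_4$, say, and so $h_1,h_2\ll B^\eta$. The map $(\pi_3,\pi_4)$ contracts the exceptional curves over $p_1$ and $p_2$ and the line through $p_3$ and $p_4$. Its function $g$ therefore satisfies
\[
g\asymp h_1h_2\cdot\frac h{h_3h_4}\ll B^{3\eta}.
\]
By \eqref{eq:conic}, one of $\pi_3(x)$ and $\pi_4(x)$ has height at most $B^{1/3}$. Apply Lemma~\ref{lem:conic} with a constant minorant of $\theta$, and sum \eqref{eq:large} over dyadic $T$ between $(2Q)^{33d}$ and $B$. The number of such $x\in W$ that lie on no small conic is
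\[
\ll\eta^3\tau_H(W)B(\log B)^4+BQ^{\epsilon-3}+B^{1-1/(12d)}\log B\ll(\eta^3+o(1))M,
\]
with a constant independent of $\eta$. The five sets $\Mc$ contribute at most $(1+o(1))M$. Letting $\eta\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We begin with (3). Passing to subsequences, we may assume that $Q$ is bounded or tends to infinity. In the first case, $\Sigma=O(B)=o(M)$. In the second, note that the parametrization $\PP^1\to C_i$ is Lipschitz at every place and extends to the models at almost all primes. Hence
\begin{equation}\label{eq:five}
\tau_{C_i}(W)\gg\varphi_\qf/Q.
\end{equation}
If another conic $\pi_i^{-1}(t)$ meets $W$, then $\prod_v\delta_v(t,\pi_i(\xi))\ll1/Q$, so $h(t)\gg Q$. By \eqref{eq:small}, these conics contribute $o(B\varphi_\qf/Q)$ to $\Sigma$. This proves (3).

For (2), we use that $x\in W(\xi)$ if and only if $\xi\in W(x)$. Apply \eqref{eq:large} to the ball $X(\AK)$ with $G\asymp T^3$. It shows that the total mass of the $\tau_C$ for small $C$ is $O((\log2Q)^4)$. Therefore
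\[
\int\Sigma\dd\tau_H(\xi)=B\sum_{C\text{ small}}\int\tau_H(W(x))\dd\tau_C(x)\ll\varphi_\qf^5Q^{-2}B(\log2Q)^4.
\]
If $\log Q=o(\log B)$, then $\Sigma/M\to0$ in measure, and Theorem~\ref{thm:formula} gives sufficiency.

Conversely, suppose that $N/M\to1$ in measure, but $Q\ge B^\kappa$ along a sequence for some $\kappa>0$. Let $\mathcal A$ be a small box around the point $(\frac12,0,0,0)$ of $\Pi_0$, let $\eta$ be small, and let $\gamma=1$. Proposition~\ref{prop:plane}, for the ball $X(\AK)$, gives $|\Mc|\gg B(\log B)^4$. On $\Mc$ we have
\[
h(\pi_1(x))\ll(Bh_1h_2h_3h_4)^{1/3}/h_1\le B^{\kappa/8},
\]
so $\Mc$ lies on $O(Q^{1/4})$ conics.

If $W(\xi)$ meets $\pi_1^{-1}(t)$, then $\delta_v(\pi_1(\xi),t)\ll r_v$ for all $v$. The image of $\tilde\omega_v$ under $\pi_1$ has density
\[
\ll\int g_v\dd\omega_v(t')\ll1-\sum_j\log\delta_v(\cdot,p_j),
\]
which is bounded in $L^2$ uniformly in $v$. By the Cauchy--Schwarz inequality, the $\xi$ in question have measure $O(Q^{\epsilon-1/2})$. So $W(\xi)$ misses $\Mc$ for all $\xi$ outside a set of measure $o(1)$. Integrating $N(W(\xi),B)$ over the other $\xi$, we obtain
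\begin{equation}\label{eq:deficit}
\sum_{\substack{x\in U(K)\setminus\Mc\\H(x)\le B}}\tau_H(W(x))\ge(1-o(1))\frac{B(\log B)^4}{144}\int\tau_H(W(\xi))\dd\tau_H(\xi).
\end{equation}

The functions $x\mapsto\tau_H(W(x))Q^2\varphi_\qf^{-5}$ form a relatively compact family in $C(X(\AK))$. Indeed, their local factors are constant outside a fixed finite set of places. At each remaining place, the measure of the ball of radius $r$ around $x$, divided by $r^2$, extends continuously in $(x,r)$ to $r=0$. By equidistribution at a fixed scale \cite[Thm.~1.7]{BDW26}, the right side of \eqref{eq:deficit} is thus asymptotic to the sum on the left with $\Mc$ included. This is impossible, because $\Mc$ contributes a positive proportion of that sum, by \eqref{eq:ball}. So (2) holds.

Finally, \eqref{eq:ball} and \eqref{eq:small} give $\Sigma/M\ll Q/(\varphi_\qf\log B)^4$ for every $\xi$. With Theorem~\ref{thm:formula}, this proves sufficiency in (1). Conversely, uniform convergence implies $\log Q=o(\log B)$, by (2). Then (3) and \eqref{eq:five}, at any fixed $\xi\in U(K)$, force $B\varphi_\qf/Q=o(M)$. This is the condition in (1).
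\end{proof}

\end{document}
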